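\documentclass[final]{siamart171218}
\usepackage{amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RH}{\mathcal{R}}
\newcommand{\At}{\widetilde{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\avg}{avg}
\newsiamremark{example}{Example}

\title{Preconditioning symmetrized multilevel Toeplitz matrices without a sector condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real multilevel Toeplitz system with generating function $f$ can be symmetrized and solved by MINRES. Existing bounds for the multilevel ideal preconditioners require the range of $f$ to lie in a sector, which excludes convection-dominated and space--time problems. We prove that for every diagonally dominant $f$, in any number of levels, the preconditioner generated by $|f|$ gives condition number at most $4+16\log(\nu+1)$, where $\nu$ is the longest side of the grid. The logarithm cannot be removed, and the dominance hypothesis cannot be relaxed by any fixed factor. We then construct one matrix algebra, with a fast unitary transform, that contains a spectrally equivalent preconditioner for every multilevel Toeplitz matrix whose generating function satisfies a reverse H\"older inequality in each variable. Together, these results allow every real multilevel Toeplitz system of order $N$ with a diagonally dominant generating function to be solved in $O(N\log^2N\log(1/\epsilon))$ operations, using only the matrix entries.
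\end{abstract}

\section{Introduction}
Discretizing a translation-invariant differential or nonlocal operator on a $p$-dimensional grid leads to a linear system
\begin{equation}\label{eqn:linsys}
A_nx=b,
\end{equation}
in which $A_n=A_n(f)\in\mathbb{R}^{N\times N}$ is a $p$-level Toeplitz matrix with generating function $f$~\cite{Ng04}. Products with $A_n$ cost $O(N\log N)$ operations, so the efficiency of a Krylov subspace method depends on finding a preconditioner of similar cost that keeps the number of iterations small.

If $A_n$ is nonsymmetric, reversing the order of the equations with the exchange matrix $Y_n$ gives the symmetric system
\begin{equation}\label{eqn:symlinsys}
Y_nA_nx=Y_nb,
\end{equation}
whose solution by preconditioned MINRES is governed by eigenvalues~\cite{PeWa15}. For \cref{eqn:symlinsys}, Pestana~\cite{Pest19} proposed the ideal preconditioners $A_R=A_n(\re f)$ and $A_M=A_n(|f|)$. Two difficulties have limited their use.

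The first is the sector condition
\begin{equation}\label{eqn:sector}
|f|\le K\re f .
\end{equation}
The eigenvalue bounds for $A_R$ in~\cite{Pest19}, and those for its sine transform approximation in~\cite{LiHo24}, grow in proportion to $K$; see also~\cite{HHCL24}. However, no finite $K$ exists for upwind convection, or for the all-at-once form of the heat equation, an important application of symmetrization~\cite{MPW18}. The preconditioner $A_M$ was designed for strongly nonsymmetric problems. The available results describe the asymptotic distribution of the eigenvalues~\cite{FFHMS19,MaPe21,Pest19}, which does not exclude outliers near the origin and so does not bound the number of iterations.

The second difficulty is to apply the ideal preconditioners. For $p\ge2$ the usual matrix algebras do not give superlinear preconditioners~\cite{Serr02,SeTy99}, and when $f$ has zeros the circulant and $\tau$ algebras do not in general give spectrally equivalent ones~\cite{NSV04}. A recent attempt with Cauchy-like transforms also had a negative outcome~\cite{FFLS26}. Multigrid is an alternative for suitable zeros~\cite{ADS04}, but it needs the entries of $A_M$, which were found in~\cite{Pest19} to be too expensive to compute for two-level problems.

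In this paper we remove both difficulties for diagonally dominant generating functions, that is, those whose Fourier coefficients satisfy $\sum_{k\ne0}|a_k|\le a_0$. This class contains the generator of every random walk on the lattice, and hence monotone discretizations of arbitrary constant-coefficient combinations of convection, diffusion, fractional diffusion and time derivatives. We show that the eigenvalues of $A_M^{-1}Y_nA_n$ satisfy
\[
\frac{1}{4+16\log(\nu+1)}\le|\lambda|\le1,\qquad \nu=\max_in_i ,
\]
whatever the coefficients and the number of levels (\cref{thm:main}). We then show that optimal matrix algebra preconditioners do exist for multilevel problems. A single fast unitary transform diagonalizes, up to constant factors, all matrices $A_n(w)$ with $w$ in a large class that allows zeros of any finite order on curves and surfaces (\cref{thm:algebra}). This class contains $|f|$ for every diagonally dominant $f$, and the outcome is an explicit solver (\cref{thm:solver}).

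Several ingredients have precedents. The resolvent estimate in \cref{sec:accretive} is in the spirit of Kato's work on fractional powers of accretive operators~\cite{Kato61}. Norms that combine symmetrizations at all scales appear in the randomized solvers for sparse directed Laplacians of Cohen et al.~\cite{CKKPPRS18}, and a logarithmic loss occurs in space--time formulations of parabolic problems~\cite{LoRe26}. Our transform is a finite version of Meyer's wavelet basis~\cite{Meye92}, placed in the frequency variable and built by smooth periodization~\cite{Wick93}. Its analysis follows the theory of weighted Hardy spaces~\cite{GaMa01,GuWh74}.

\Cref{sec:background} contains background material. We analyse $A_M$ in \cref{sec:ideal} and construct the matrix algebra in \cref{sec:algebra}. The examples in \cref{sec:examples} show that the results for $A_M$ are sharp, and \cref{sec:conc} gives our conclusions.

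\section{Background}\label{sec:background}
We first fix notation, and then recall what we need about Toeplitz matrices and weights.

\subsection{Assumptions and notation}
For a square matrix $X$ we write $\re X=(X+X^*)/2$. Inequalities between Hermitian matrices refer to the positive semidefinite order, $\|\cdot\|$ is the $2$-norm, and $\|u\|_X^2=u^*Xu$. Functions of $\theta$ are $2\pi$-periodic in each variable, and $\avg_Qw$ is the mean of $w$ over $Q$. Logarithms are natural unless a base is shown. Operation counts assume exact arithmetic and treat $p$ as fixed.

\subsection{Toeplitz and multilevel Toeplitz matrices}
Let $f\in L^1([-\pi,\pi]^p)$ have Fourier coefficients $a_k$, $k\in\mathbb{Z}^p$, and let $\Omega\subset\mathbb{Z}^p$ be finite and nonempty. We set $A_\Omega(f)=(a_{x-y})_{x,y\in\Omega}$, and let $\nu$ be the largest number of collinear points of $\Omega$. For $\Omega=\prod_i\{1,\dots,n_i\}$ this is the $p$-level Toeplitz matrix $A_n(f)$, with $N=n_1\cdots n_p$ and $\nu=\max_in_i$.

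We extend vectors by zero to $\mathbb{Z}^p$ and write $\widehat u(\theta)=\sum_xu(x)\ee^{\ii\langle x,\theta\rangle}$. Then
\begin{equation}\label{eqn:form}
v^*A_\Omega(f)u=\frac1{(2\pi)^p}\int_{[-\pi,\pi]^p}f\,\widehat u\,\overline{\widehat v}\,\dd\theta .
\end{equation}
Hence $A_\Omega$ preserves inequalities, and $\re A_\Omega(f)=A_\Omega(\re f)$. For $w\ge0$ we abbreviate $u^*A_\Omega(w)u$ to $\|u\|_w^2$.

Suppose that $f$ is not zero almost everywhere, and put
\[
A=A_\Omega(f),\qquad A_M=A_\Omega(|f|),\qquad \At=A_M^{-1/2}AA_M^{-1/2}.
\]
The Cauchy--Schwarz inequality in \cref{eqn:form} gives $\|\At\|\le1$. If \cref{eqn:sector} holds then $\re\At\ge K^{-1}I$, so that $\|\At^{-1}\|\le K$. In general, it is $\|\At^{-1}\|$ that controls MINRES.

\begin{lemma}\label{lem:minres}
Let $f$ have real Fourier coefficients, let $A=A_n(f)$ and suppose that $\|\At^{-1}\|\le L$. If $P$ is real symmetric and $C^{-1}A_M\le P\le CA_M$, then the eigenvalues of $P^{-1}Y_nA_n$ are real, with moduli in $[1/(CL),C]$. MINRES with preconditioner $P$ reduces the $P^{-1}$-norm of the residual of \cref{eqn:symlinsys} by a factor $\epsilon\in(0,1)$ in $O(C^2L\log(2/\epsilon))$ iterations.
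\end{lemma}
\begin{proof}
Since $|f|$ is even, $A_M$ commutes with $Y_n$. Thus $P^{-1}Y_nA_n$ is similar to the symmetric matrix $X^TY_n\At X$, where $X=A_M^{1/2}P^{-1/2}$. The singular values of this matrix lie in $[1/(CL),C]$. After $k$ steps the residual is reduced by at least the factor $2((\kappa-1)/(\kappa+1))^{\lfloor k/2\rfloor}$, where $\kappa=C^2L$~\cite{ESW14}.
\end{proof}

\subsection{Weights}\label{sec:weights}
For $1<r\le\infty$ and $K\ge1$, let $\RH(r,K)$ be the set of nonzero, nonnegative $w\in L^1([-\pi,\pi]^p)$ such that
\begin{equation}\label{eqn:RH}
\left(\avg_Iw^r\right)^{1/r}\le K\avg_Iw
\end{equation}
for all intervals $I$ on almost every line parallel to a coordinate axis. When $r=\infty$ the left-hand side is the essential supremum. By Minkowski's inequality, \cref{eqn:RH} is preserved by sums and by averaging over the other variables.

If $q\ne0$ is a trigonometric polynomial with at most $m$ distinct exponents in each variable, and $\alpha>0$, then $|q|^\alpha\in\RH(\infty,K)$ with $K$ depending only on $m$ and $\alpha$. Indeed, Nazarov's inequality~\cite{Naza94} states that $\sup_I|q|\le(C|I|/|E|)^{m-1}\sup_E|q|$ for $E\subset I$ of positive measure, with $C$ absolute. It suffices to take $E=\{\theta\in I:|q|^\alpha\le2\avg_I|q|^\alpha\}$.

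Now let $p=1$ and $w\in\RH(r,K)$. Here and in \cref{sec:onelevel}, constants depend only on $r$ and $K$. It is known that $w$ is a Muckenhoupt $A_s$ weight for some such constant $s>1$~\cite{CoFe74}. Consequently the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^s(w)$, and
\begin{equation}\label{eqn:doubling}
\int_{\tau I}w\le C\tau^s\int_Iw\qquad(\tau\ge1).
\end{equation}
Writing $w_h(\theta)=\avg_{[\theta-h,\theta+h]}w$, we deduce that
\begin{equation}\label{eqn:temperate}
w_h(\theta')\le C(1+|\theta-\theta'|/h)^sw_h(\theta).
\end{equation}

We also need the weighted area theorem, proved by Gundy and Wheeden~\cite{GuWh74} for a half-space and by Dahlberg~\cite{Dahl80} for bounded Lipschitz domains. For $v$ harmonic in the unit disc with $v(0)=0$, let
\[
\mathcal Nv(\theta)=\sup_{\Gamma(\theta)}|v|,\qquad \mathcal Sv(\theta)^2=\iint_{\Gamma(\theta)}|\nabla v|^2,
\]
where $\Gamma(\theta)=\{z:|z-\ee^{\ii\theta}|<2(1-|z|)\}$. The theorem states that the $L^2(w)$ norms of $\mathcal Nv$ and $\mathcal Sv$ are comparable. It is proved by good-$\lambda$ inequalities in which $w$ enters only through its Muckenhoupt constants, so the comparison is uniform over $\RH(r,K)$.

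\begin{lemma}\label{lem:LP}
Let $p=1$ and $w\in\RH(r,K)$, and let $u$ be finitely supported in $\{1,2,\dots\}$. Put $\Phi(t)=t\ee^{-t}$ and $u_y(x)=\Phi(xy)u(x)$. Then
\[
C^{-1}\int_0^2\|u_y\|_{w_y}^2\frac{\dd y}{y}\le\|u\|_w^2\le C\int_0^\infty\|u_y\|_{w_y}^2\frac{\dd y}{y}.
\]
\end{lemma}
\begin{proof}
Let $v(z)=\sum_xu(x)z^x$. Since $|v|^{2/s}$ is subharmonic, on the unit circle we have $|v|\le\mathcal Nv\le C(\mathcal M|v|^{2/s})^{s/2}$. Hence $\|u\|_w$ is comparable to the $L^2(w)$ norm of $\mathcal Nv$, and so to that of $\mathcal Sv$.

For $z=\ee^{-y+\ii\theta}$, the set $\{\theta':z\in\Gamma(\theta')\}$ is an arc centred at $\theta$ of length comparable to $\min(1,y)$. By \cref{eqn:doubling} and periodicity, its $w$-measure is comparable to $\min(1,y)w_y(\theta)$. Moreover, $|v'(z)|^2$ times the area element equals $y^{-2}|\widehat u_y(\theta)|^2\,\dd\theta\,\dd y$. Fubini's theorem therefore shows that $\|u\|_w^2$ is comparable to $\int_0^\infty\|u_y\|_{w_y}^2\min(1,y)y^{-2}\,\dd y$, which gives both bounds.
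\end{proof}

\section{The preconditioner $A_M$}\label{sec:ideal}
In this section we bound $\|\At^{-1}\|$ without \cref{eqn:sector}. The index set $\Omega$ is arbitrary and the entries may be complex. We first build a good preconditioner for $A$ from its own resolvents, and then compare this with $A_M$.

\subsection{Accretive matrices}\label{sec:accretive}
Given a matrix $A$ with $\re A$ positive definite, define
\[
Q_\lambda=\re\left(\lambda A(\lambda I+A)^{-1}\right)\quad(0<\lambda<\infty),\qquad Q_\infty=\re A .
\]

\begin{lemma}\label{lem:accretive}
Let $\mu$ be a positive measure on $(0,\infty]$ of finite mass $|\mu|$, and let $Q=\int Q_\lambda\,\dd\mu(\lambda)$. Then $\|Q^{1/2}A^{-1}Q^{1/2}\|\le2|\mu|$.
\end{lemma}
\begin{proof}
Let $Z=A^{-1}$, whose Hermitian part is positive definite. For $s=1/\lambda\ge0$ put $H_s=\re Z+sI$ and $B_s=(Z+sI)^{-1}$. Then
\[
Q_\lambda=\re B_s=F_\lambda^*F_\lambda=G_\lambda G_\lambda^*,\qquad F_\lambda=H_s^{1/2}B_s,\quad G_\lambda=B_sH_s^{1/2}.
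\]
The matrix $H_s^{1/2}B_sH_s^{1/2}$ is the inverse of the identity plus a skew-Hermitian matrix, so its norm is at most $1$. In particular $\|F_\lambda\|,\|G_\lambda\|\le s^{-1/2}$ when $s>0$.

Let $t=1/\lambda'$ and suppose that $t\le s$. From $ZB_t=I-tB_t$ we obtain
\[
F_\lambda ZG_{\lambda'}=H_s^{1/2}B_sH_t^{1/2}-tF_\lambda G_{\lambda'} .
\]
The first term has norm at most $1$ because $H_t\le H_s$. The second vanishes if $t=0$, and otherwise has norm at most $t/\sqrt{st}\le1$. When $s\le t$ we argue in the same way from $B_sZ=I-sB_s$. Thus $\|F_\lambda ZG_{\lambda'}\|\le2$ for all $\lambda$ and $\lambda'$.

Let $F$ map a vector $u$ to the function $\lambda\mapsto F_\lambda u$ in vector-valued $L^2(\mu)$, and let $G$ map such a function $\phi$ to $\int G_\lambda\phi(\lambda)\,\dd\mu$. Then $F^*F=GG^*=Q$, so $\|Q^{1/2}ZQ^{1/2}\|=\|FZG\|$. The operator $FZG$ has a kernel bounded in norm by $2$, and hence $\|FZG\|\le2|\mu|$.
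\end{proof}

\subsection{Diagonally dominant generating functions}
We call $f$ \emph{diagonally dominant} if
\begin{equation}\label{eqn:dd}
a_0>0\quad\text{and}\quad\sum_{k\ne0}|a_k|\le a_0 .
\end{equation}
Equality is allowed, so $f$ may have zeros. The resolvents of $A_\Omega(f)$ are not Toeplitz. Nevertheless, they can be compared with the Toeplitz matrices generated by the scalar resolvents.

\begin{lemma}\label{lem:paths}
Let $f$ be diagonally dominant and let $A=A_\Omega(f)$. Then
\[
\re A\ge\frac{2a_0}{(\nu+1)^2}I\qquad\text{and}\qquad A_\Omega\left(\re\frac{\lambda f}{\lambda+f}\right)\le2Q_\lambda\quad(0<\lambda<\infty).
\]
\end{lemma}
\begin{proof}
Write $f=a_0(1-\eta)$, where $\eta=\sum_{k\ne0}b_k\ee^{\ii\langle k,\theta\rangle}$ and $\sum|b_k|\le1$. Let $J_k=A_\Omega(\ee^{\ii\langle k,\theta\rangle})$ and $W=A_\Omega(\eta)=\sum b_kJ_k$. For $k\ne0$, the matrix $J_k$ is a direct sum of nilpotent Jordan blocks of order at most $\nu$. Therefore $\re W\le\cos(\pi/(\nu+1))I$, and the first bound follows from $1-\cos(\pi/(\nu+1))\ge2/(\nu+1)^2$.

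Now let $k=k_1+\dots+k_t$. The product $J_{k_1}\cdots J_{k_t}$ maps each unit vector $e_y$ either to $J_ke_y$ or to zero, the latter when the path from $y$ leaves $\Omega$. It thus equals $J_k\Pi$ for a diagonal orthogonal projection $\Pi$, and
\[
\|2J_{k_1}\cdots J_{k_t}-J_k\|=\|J_k(2\Pi-I)\|\le1 .
\]
Multiplying by $b_{k_1}\cdots b_{k_t}$ and summing gives
\begin{equation}\label{eqn:powers}
\|2W^t-A_\Omega(\eta^t)\|\le1,\qquad t=0,1,2,\dots .
\end{equation}
The positive numbers $\pi_t=\lambda a_0^t/(\lambda+a_0)^{t+1}$ sum to $1$, and
\[
\frac{\lambda}{\lambda+f}=\sum_{t\ge0}\pi_t\eta^t,\qquad\lambda(\lambda I+A)^{-1}=\sum_{t\ge0}\pi_tW^t .
\]
Hence
\begin{equation}\label{eqn:resolvents}
\left\|2\lambda(\lambda I+A)^{-1}-A_\Omega\left(\frac{\lambda}{\lambda+f}\right)\right\|\le1 .
\end{equation}
The Hermitian part of the matrix in \cref{eqn:resolvents} is at most $I$. This rearranges to $A_\Omega(\re(f/(\lambda+f)))\le2\re(A(\lambda I+A)^{-1})$, as required.
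\end{proof}

It remains to recover $|f|$ from the scalar resolvents.

\begin{theorem}\label{thm:main}
Let $f$ be diagonally dominant and let $\Omega\subset\mathbb{Z}^p$ be finite. Then the singular values of $A_M^{-1/2}A_\Omega(f)A_M^{-1/2}$ lie in $[\sigma,1]$, where
\[
\sigma=\frac1{4+16\log(\nu+1)} .
\]
In particular, if $f$ has real Fourier coefficients then the eigenvalues of $A_M^{-1}Y_nA_n$ lie in $[-1,-\sigma]\cup[\sigma,1]$.
\end{theorem}
\begin{proof}
Put $a=2a_0/(\nu+1)^2$ and $b=2a_0$, so that $|f|\le b$. If $\re z\ge0$ and $|z|\le b$, then
\[
\re\frac{z}{\lambda+z}=\frac{\lambda\re z+|z|^2}{|\lambda+z|^2}\ge\frac{|z|^2}{(\lambda+|z|)^2},
\]
and so
\[
\int_a^b\re\frac{z}{\lambda+z}\,\dd\lambda\ge\frac{|z|^2}{a+|z|}-\frac{|z|^2}{b+|z|}\ge\frac{|z|}2-a .
\]
We take $z=f(\theta)$, apply $A_\Omega$, and use both parts of \cref{lem:paths} to obtain
\begin{equation}\label{eqn:Q}
A_M\le Q:=2Q_\infty+4\int_a^bQ_\lambda\frac{\dd\lambda}{\lambda}.
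\end{equation}
The measure that defines $Q$ has mass $2+4\log(b/a)$. By \cref{lem:accretive},
\[
\|\At^{-1}\|=\|A_M^{1/2}A^{-1}A_M^{1/2}\|\le\|Q^{1/2}A^{-1}Q^{1/2}\|\le4+8\log(b/a)=\sigma^{-1}.
\]
We already know that $\|\At\|\le1$. The last statement follows from \cref{lem:minres} with $P=A_M$.
\end{proof}

The bound in \cref{thm:main} does not depend on $f$, on $p$, or on the shape of $\Omega$. We show in \cref{ex:log} that its order is attained.

\subsection{Higher-order discretizations}
Higher-order schemes are usually not diagonally dominant. The next two results cover A-stable time stepping and perturbations that are controlled by the dissipation.

\begin{corollary}\label{cor:time}
Let $f(\theta_0,\theta)=g(\theta_0)+f_0(\theta)$, where $f_0$ is diagonally dominant with constant coefficient $a_0$. Suppose that $g$ is bounded, that $\re g\ge0$, and that the Fourier coefficients of $g$ with negative index vanish. Then, on the index set $\{1,\dots,n_0\}\times\Omega$ and with $\nu$ determined by $\Omega$,
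\[
\|\At^{-1}\|\le4+16\log(\nu+1)+8\log\left(1+\frac{\|g\|_\infty}{2a_0}\right).
\]
\end{corollary}
\begin{proof}
Define $\eta$, $W$ and $\pi_t$ from $f_0$ as in \cref{lem:paths}. The function $g$ extends analytically to the disc with $\re g\ge0$, so $c_t=\lambda a_0^t(\lambda+a_0+g)^{-t-1}$ is analytic there and $|c_t|\le\pi_t$. On bounded analytic functions the map $A_{n_0}$ is contractive and multiplicative. Therefore
\[
\frac{\lambda}{\lambda+f}=\sum_{t\ge0}c_t\eta^t,\qquad\lambda(\lambda I+A)^{-1}=\sum_{t\ge0}A_{n_0}(c_t)\otimes W^t,
\]
and \cref{eqn:resolvents} again follows from \cref{eqn:powers}. The lower bound on $\re A$ persists because $\re g\ge0$. We now repeat the proof of \cref{thm:main} with $b=2a_0+\|g\|_\infty$.
\end{proof}

\begin{corollary}\label{cor:perturb}
Let $f_0$ be diagonally dominant and let $|f-f_0|\le K\min(\re f,\re f_0)$. Then $\|\At^{-1}\|\le(1+K)(48+576K^2)\log(\nu+1)$.
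\end{corollary}
\begin{proof}
Let $A_0=A_\Omega(f_0)$ and $L=\log(\nu+1)$. Form the matrix in \cref{eqn:Q} for $A_0$, add $L\re A_0$ to it, and call the result $Q$. The corresponding measure has mass $2+9L\le12L$, so $\|u\|_Q\le24L\|A_0u\|_{Q^{-1}}$ by \cref{lem:accretive}. From \cref{eqn:form},
\[
|v^*(A-A_0)u|\le K\|u\|_{\re f}\|v\|_{\re f_0}\le KL^{-1/2}\|u\|_{\re f}\|v\|_Q .
\]
With $\xi=\|u\|_Q$ and $\zeta=\|Au\|_{Q^{-1}}$ we also have $\|u\|_{\re f}^2=\re(u^*Au)\le\xi\zeta$. Hence $\xi\le24L\zeta+24K\sqrt{L\xi\zeta}$, which implies that $\xi\le(48+576K^2)L\zeta$. Finally, $|f|\le(1+K)|f_0|$ gives $A_M\le(1+K)Q$.
\end{proof}

\section{A matrix algebra preconditioner}\label{sec:algebra}
We now look for a matrix that is spectrally equivalent to $A_M$ and cheap to invert. The basis vectors of our algebra are windowed Fourier modes. Each window is about as long as its distance from the ends of the index set, and the two ends are treated together so that the basis is orthonormal.

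\subsection{The transform}
Fix a smooth function $\vartheta$ that equals $0$ on $(-\infty,1/3]$ and $\pi/2$ on $[2/3,\infty)$. For integers $m\ge1$ and real $x$, let
\[
c_m(x)=\cos\vartheta\bigl((x-\tfrac12)/m\bigr),\qquad s_m(x)=\sin\vartheta\bigl((x-\tfrac12)/m\bigr).
\]
Let $S$ be the shift $(Sv)(x)=v(x-1)$. For $m\ge2$, put $m'=\lfloor m/2\rfloor$ and $\ell=m-m'$, and define the window $\varphi_m(x)=s_{m'}(x)c_{m'}(x-\ell)$. It vanishes unless
\begin{equation}\label{eqn:support}
m'/3<x-\tfrac12<m-m'/3 .
\end{equation}
We define vectors $\chi_{m,k}\in\mathbb{C}^m$, $0\le k<\ell$, and a map $E_m:\mathbb{C}^{m'}\to\mathbb{C}^m$ by
\[
\chi_{m,k}(x)=\ell^{-1/2}\varphi_m(x)\ee^{-2\pi\ii kx/\ell},\qquad E_mv=c_{m'}v-S^\ell(s_{m'}v).
\]
For $m=1$ we take $\ell=1$ and a fixed smooth real $\varphi_1$ supported in $[1/2,3/2]$ with $\varphi_1(1)=1$. The transform is given recursively by
\[
U_1=1,\qquad U_m=\begin{bmatrix}\chi_{m,0}&\cdots&\chi_{m,\ell-1}&E_mU_{m'}\end{bmatrix}.
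\]

\begin{lemma}\label{lem:unitary}
The matrix $U_m$ is unitary. For $m\ge2$, products with $U_m$ and $U_m^*$ cost $O(m\log m)$ operations.
\end{lemma}
\begin{proof}
Write $c=c_{m'}$ and $s=s_{m'}$, and note that $\ell\ge m'$. If $s(x-\ell)\ne0$ then $s(x)=1$, so that $\varphi_m(x)^2=s(x)^2-s(x-\ell)^2$. Hence $\sum_{t\in\mathbb Z}\varphi_m(x+t\ell)^2=1$, and the $\chi_{m,k}$ are orthonormal. The vectors $cv$ and $S^\ell(sv)$ have disjoint supports, so $E_m$ is an isometry. For $1\le x\le m'$ we have $\varphi_m(x)=s(x)$ and $\varphi_m(x+\ell)=c(x)$, which gives
\[
\chi_{m,k}^*E_mv=\ell^{-1/2}\sum_{x=1}^{m'}v(x)\ee^{2\pi\ii kx/\ell}\bigl(c(x)s(x)-s(x)c(x)\bigr)=0 .
\]
Unitarity follows by induction. Each step of the recursion requires one FFT of length $\ell$ and $O(m)$ further operations.
\end{proof}

For a given order $n\ge1$, and for $0\le j\le\log_2n$ and $0\le k<\ell_j$, we write
\[
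m_j=\lfloor n/2^j\rfloor,\qquad\ell_j=m_j-m_{j+1},\qquad h_j=1/m_j,\qquad\theta_{jk}=2\pi k/\ell_j .
\]
Thus $m_j/2\le\ell_j\le m_j$ and $2h_j\le h_{j+1}$. The columns of $U_n$ are $\psi_{jk}=E_{m_0}\cdots E_{m_{j-1}}\chi_{m_j,k}$. To describe them, for a smooth function $\alpha$ supported in $[1/9,2]$ let
\[
e_{jk}[\alpha](x)=\ell_j^{-1/2}\alpha(h_jx)\ee^{-\ii x\theta_{jk}} .
\]

\begin{lemma}\label{lem:columns}
There are smooth functions $\alpha_j$ and $\beta_j$ supported in $[1/9,2]$, with derivatives of each order bounded independently of $n$ and $j$, and numbers $\omega_{jk}$ of modulus $1$, such that
\[
\psi_{jk}(x)=e_{jk}[\alpha_j](x)+\omega_{jk}\,e_{j,-k}[\beta_j](n+1-x).
\]
\end{lemma}
\begin{proof}
Let $\chi=\chi_{m_j,k}$. For $j=0$ we take $\alpha_0(t)=\varphi_n(nt)$ and $\beta_0=0$. For $j\ge1$, the map $E_{m_{j-1}}$ splits $\chi$ into two pieces. The first is supported within distance $2m_j/3$ of the left endpoint $\frac12$, and the second within the same distance of the right endpoint $m_{j-1}+\frac12$. Since $2m_j/3\le m_i/3$ for all $i<j$, each later map $E_{m_{i-1}}$ fixes the first piece and applies $-S^{m_{i-1}-m_i}$ to the second. Hence
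\[
\psi_{jk}=c_{m_j}\chi+(-1)^jS^{n-m_j}(s_{m_j}\chi).
\]
We take $\alpha_j(t)=(c_{m_j}\varphi_{m_j})(m_jt)$ and $\beta_j(t)=(s_{m_j}\varphi_{m_j})(m_j+1-m_jt)$. The claims about supports and derivatives follow from \cref{eqn:support} and from $\lfloor m/2\rfloor\ge m/3$ for $m\ge2$. They are immediate when $m_j=1$.
\end{proof}

\subsection{Toeplitz matrices}\label{sec:onelevel}
Let $p=1$ and $w\in\RH(r,K)$, and put $d_{jk}=w_{h_j}(\theta_{jk})$. With $s$ as in \cref{eqn:doubling}, let $M=\lceil s\rceil+2$, and write $\|\alpha\|_*$ for the $C^M$ norm of $\alpha$. We begin with estimates for a single scale.

\begin{lemma}\label{lem:scale}
Let $\alpha$ be smooth and supported in $[1/9,2]$. For all coefficients $z_k$ and all finitely supported $v$,
\begin{align}
\Bigl\|\sum_kz_ke_{jk}[\alpha]\Bigr\|_{w_y}^2&\le C\|\alpha\|_*^2(1+y/h_j)^s\sum_kd_{jk}|z_k|^2&&(y>0),\label{eqn:syn}\\
\sum_kd_{jk}\bigl|e_{jk}[\alpha]^*v\bigr|^2&\le C\|\alpha\|_*^2\|v\|_{w_y}^2&&(h_j\le y\le2h_j).\label{eqn:ana}
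\end{align}
\end{lemma}
\begin{proof}
Let $h=h_j$ and $\kappa_k(\theta)=(1+|\theta-\theta_{jk}|/h)^{-M}$, with distances measured on the circle. By the Poisson summation formula,
\[
\bigl|\widehat{e_{jk}[\alpha]}(\theta)\bigr|\le C\|\alpha\|_*h^{-1/2}\kappa_k(\theta).
\]
We have $\int\kappa_k\le Ch$. Since the points $\theta_{jk}$ are at least $2\pi h$ apart, we also have $\sum_k\kappa_k\le C$. The Cauchy--Schwarz inequality therefore gives
\[
\Bigl|\sum_kz_k\widehat{e_{jk}[\alpha]}\Bigr|^2\le\frac{C\|\alpha\|_*^2}{h}\sum_k|z_k|^2\kappa_k,\qquad\bigl|e_{jk}[\alpha]^*v\bigr|^2\le C\|\alpha\|_*^2\int\kappa_k|\widehat v|^2 .
\]

For $R\ge h$, \cref{eqn:doubling} shows that
\[
\int_{\theta_{jk}-R}^{\theta_{jk}+R}w_y\le\int_{\theta_{jk}-R-y}^{\theta_{jk}+R+y}w\le Ch\left(\frac{R+y}{h}\right)^sd_{jk}.
\]
Summing over $R=2^ih$ with weights $2^{-iM}$ gives $\int\kappa_kw_y\le Ch(1+y/h)^sd_{jk}$, and \cref{eqn:syn} follows. If $h\le y\le2h$, then \cref{eqn:temperate} and $M-s\ge2$ give $\sum_kd_{jk}\kappa_k\le Cw_h\le2Cw_y$. This proves \cref{eqn:ana}.
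\end{proof}

\Cref{lem:LP} allows us to add the scales without losing a factor that depends on their number.

\begin{lemma}\label{lem:onelevel}
For every $n\ge1$ and $u\in\mathbb{C}^n$,
\[
C^{-1}\sum_{j,k}d_{jk}|\psi_{jk}^*u|^2\le\|u\|_w^2\le C\sum_{j,k}d_{jk}|\psi_{jk}^*u|^2 .
\]
\end{lemma}
\begin{proof}
We first consider the vectors $e_{jk}[\alpha_j]$ of \cref{lem:columns}. For $\tau=y/h_j\in[1,2]$ we have
\[
e_{jk}[\alpha_j]^*u=e_{jk}[\alpha_j/\Phi(\tau\,\cdot)]^*u_y ,
\]
and $\|\alpha_j/\Phi(\tau\,\cdot)\|_*\le C$. We apply \cref{eqn:ana} and integrate over $[h_j,2h_j)$ with respect to $\dd y/y$. These intervals are disjoint and lie in $(0,2]$, so \cref{lem:LP} gives
\begin{equation}\label{eqn:anaall}
\sum_{j,k}d_{jk}\bigl|e_{jk}[\alpha_j]^*u\bigr|^2\le C\|u\|_w^2 .
\end{equation}

Next, given coefficients $z_{jk}$, let $v^{(j)}=\sum_kz_{jk}e_{jk}[\alpha_j]$, $v=\sum_jv^{(j)}$ and $\rho_j^2=\sum_kd_{jk}|z_{jk}|^2$. For any $y>0$, with $\tau=y/h_j$,
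\[
v^{(j)}_y=\sum_kz_{jk}e_{jk}[\alpha_j\Phi(\tau\,\cdot)],\qquad\|\alpha_j\Phi(\tau\,\cdot)\|_*\le C\tau(1+\tau)^M\ee^{-\tau/9}.
\]
By \cref{eqn:syn}, $\|v^{(j)}_y\|_{w_y}\le C\delta_j(y)\rho_j$, where $\delta_j(y)=\min(y/h_j,h_j/y)$. Since $\sum_j\delta_j(y)\le C$, the triangle and Cauchy--Schwarz inequalities give $\|v_y\|_{w_y}^2\le C\sum_j\delta_j(y)\rho_j^2$. As $\int_0^\infty\delta_j(y)\,\dd y/y=2$, \cref{lem:LP} shows that
\begin{equation}\label{eqn:synall}
\Bigl\|\sum_{j,k}z_{jk}e_{jk}[\alpha_j]\Bigr\|_w^2\le C\sum_{j,k}d_{jk}|z_{jk}|^2 .
\end{equation}

The reflection $x\mapsto n+1-x$ replaces $w(\theta)$ by $w(-\theta)$. This weight also belongs to $\RH(r,K)$, and its local mean at $\theta_{j,-k}$ is $d_{jk}$. Hence \cref{eqn:anaall,eqn:synall} hold for the second terms in \cref{lem:columns} too, and thus for the $\psi_{jk}$. The first of these inequalities is the lower bound. The second, with $z_{jk}=\psi_{jk}^*u$, is the upper bound, because $U_n$ is unitary.
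\end{proof}

\subsection{Multilevel Toeplitz matrices}
For $n=(n_1,\dots,n_p)$ let $U_n=U_{n_1}\otimes\dots\otimes U_{n_p}$. Its columns are indexed by $\gamma=(\gamma_1,\dots,\gamma_p)$, where $\gamma_i=(j_i,k_i)$. We associate with $\gamma$ the box $I_\gamma$ whose $i$th side is the interval $[\theta_{j_ik_i}-h_{j_i},\theta_{j_ik_i}+h_{j_i}]$ for order $n_i$, and we denote its centre by $\theta_\gamma$.

\begin{theorem}\label{thm:algebra}
Let $w\in\RH(r,K)$ and let $D=\diag(\avg_{I_\gamma}w)$. Then, for every $n$,
\[
C^{-p}\,U_nDU_n^*\le A_n(w)\le C^p\,U_nDU_n^*,
\]
where $C$ depends only on $r$ and $K$.
\end{theorem}
\begin{proof}
We use induction on $p$, the case $p=1$ being \cref{lem:onelevel}. Write $u=\sum_{\gamma_1}\psi_{\gamma_1}\otimes u^{\gamma_1}$ and $\theta=(\theta_1,\theta')$. Let $w^{\gamma_1}(\theta')$ be the mean of $w(\cdot,\theta')$ over the interval associated with $\gamma_1$. For almost every $\theta'$, \cref{lem:onelevel} shows that
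\[
\frac1{2\pi}\int_{-\pi}^\pi|\widehat u(\theta_1,\theta')|^2w(\theta_1,\theta')\,\dd\theta_1\quad\text{and}\quad\sum_{\gamma_1}\bigl|\widehat{u^{\gamma_1}}(\theta')\bigr|^2w^{\gamma_1}(\theta')
\]
agree to within a factor $C$. (Both vanish if $w(\cdot,\theta')=0$.) We integrate over $\theta'$. Each $w^{\gamma_1}$ satisfies \cref{eqn:RH} in the remaining variables with the same $r$ and $K$, so the induction hypothesis applies to it.
\end{proof}

The transform $U_n$ does not depend on $w$. \Cref{thm:algebra} implies that $U_n^*A_n(w)U_n$ is spectrally equivalent to its own diagonal, so the analogue of T.~Chan's preconditioner~\cite{Chan88} is optimal in this algebra. By the minimax principle, it also determines every eigenvalue of $A_n(w)$ to within a constant factor. There is no conflict with the negative results cited in the introduction: those on spectral equivalence concern other algebras, and we make no claim of superlinear convergence.

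\subsection{Constructing the preconditioner}
The means in \cref{thm:algebra} can be replaced by numbers that are computed from the matrix entries, much as in kernel-based circulant preconditioners~\cite{CYN00}. Given $\gamma$, let $m=(\lfloor n_i/2^{j_i}\rfloor)_{i=1}^p$ and $\chi_\gamma=\chi_{m_1,k_1}\otimes\dots\otimes\chi_{m_p,k_p}$, and define
\[
d_\gamma(w)=\chi_\gamma^*A_m(w)\chi_\gamma,\qquad P_n(w)=U_n\diag(d_\gamma(w))U_n^* .
\]

\begin{lemma}\label{lem:setup}
If $w\in\RH(r,K)$, then $C^{-p}\avg_{I_\gamma}w\le d_\gamma(w)\le C^p\avg_{I_\gamma}w$. All the $d_\gamma(w)$ can be computed from the entries of $A_n(w)$ in $O(N\log N)$ operations. If these entries are real, then all real powers of $P_n(w)$ are real.
\end{lemma}
\begin{proof}
The vector $\chi_\gamma$ is a column of $U_m$ whose associated box is again $I_\gamma$, so the bounds follow from \cref{thm:algebra} for order $m$. If $a_t$ are the Fourier coefficients of $w$, then
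\[
d_\gamma(w)=\sum_{|t_i|<m_i}a_t\,\ee^{\ii\langle t,\theta_\gamma\rangle}\prod_{i=1}^pR_{m_i}(t_i),\qquad R_{m_i}(t_i)=\frac1{\lceil m_i/2\rceil}\sum_x\varphi_{m_i}(x+t_i)\varphi_{m_i}(x).
\]
The $R_{m_i}$ are computed by FFTs. For fixed $(j_1,\dots,j_p)$, one $p$-dimensional FFT then gives all these sums at cost $O(m_1\cdots m_p\log N)$. The products $m_1\cdots m_p$ add up to at most $2^pN$. Finally, complex conjugation permutes the columns of $U_n$ by $k_i\mapsto-k_i$, and this leaves $d_\gamma(w)$ unchanged when the $a_t$ are real.
\end{proof}

To apply these results to $A_M$ we need a reverse H\"older inequality for $|f|$. It holds with an absolute constant, even when $A_n(f)$ is dense.

\begin{lemma}\label{lem:ddRH}
If $f=c+f_0$, where $f_0$ is diagonally dominant and $c$ is a constant with $\re c\ge0$, then $|f|\in\RH(\infty,64)$.
\end{lemma}
\begin{proof}
We can write $f=c'+\sum_{k\ne0}b_k(1-\zeta_k(\theta))$, where $\re c'\ge0$, $b_k\ge0$, and $\zeta_k$ is a unimodular multiple of $\ee^{\ii\langle k,\theta\rangle}$. Let $\rho=|f|^{1/2}$. Then $\sum_kb_k|1-\zeta_k(\theta)|^2\le2\re f(\theta)\le2\rho(\theta)^2$. For any $\theta$, $\theta'$ and $t$,
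\[
f(\theta+t)-f(\theta)-f(\theta'+t)+f(\theta')=\sum_kb_k\bigl(\zeta_k(\theta)-\zeta_k(\theta')\bigr)\bigl(1-\ee^{\ii\langle k,t\rangle}\bigr).
\]
Since $|1-\ee^{\ii\langle k,t\rangle}|=|\zeta_k(\theta')-\zeta_k(\theta'+t)|$, the Cauchy--Schwarz inequality bounds the right-hand side by $2(\rho(\theta)+\rho(\theta'))(\rho(\theta')+\rho(\theta'+t))$. It follows that
\[
\rho(\theta+t)\le\rho(\theta)+2\rho(\theta')+\rho(\theta'+t).
\]

Let $I$ be an interval on a coordinate line and let $\theta^*\in I$. By symmetry we may assume that $\theta^*$ is in the right half of $I$. Put $\theta=\theta^*-t$, and average over $t\in[0,|I|/2]$ and over $\theta'$ in the left half of $I$. This gives $\rho(\theta^*)\le8\avg_I\rho$, and hence $|f(\theta^*)|\le64\avg_I|f|$.
\end{proof}

We can now combine the two parts of the paper. The Fourier coefficients of $|f|$ are never needed, because we work with the trigonometric polynomial $|f|^2$.

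\begin{theorem}\label{thm:solver}
Let $A_n$ be a real $p$-level Toeplitz matrix of order $N\ge2$, and let $0<\epsilon<1$.
\begin{enumerate}
\item[(a)] Suppose that the entries of $A_n$ satisfy \cref{eqn:dd}. Let $f=\sum_{|k_i|<n_i}a_k\ee^{\ii\langle k,\theta\rangle}$ and $P=P_n(|f|^2)^{1/2}$. Then MINRES with preconditioner $P$ reduces the $P^{-1}$-norm of the residual of \cref{eqn:symlinsys} by a factor $\epsilon$ in at most $C_p\log(\nu+1)\log(2/\epsilon)$ iterations, where $C_p$ depends only on $p$.
\item[(b)] Suppose that $A_n=A_n(f)$, where $f$ has real Fourier coefficients, satisfies \cref{eqn:sector} and has $\re f\in\RH(r,K')$. Let $P=P_n(\re f)$. Then $C\log(2/\epsilon)$ iterations suffice, where $C$ depends only on $p$, $r$, $K$ and $K'$.
\end{enumerate}
In both cases the construction of $P$ from the entries of $A_n$, and each iteration, cost $O(N\log N)$ operations.
\end{theorem}
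\begin{proof}
In case (a), \cref{lem:ddRH} gives $|f|\in\RH(\infty,64)$, and so $|f|^2\in\RH(\infty,64^2)$. Applying \cref{eqn:RH} in each variable in turn, we find that
\[
\avg_{I_\gamma}|f|\le\bigl(\avg_{I_\gamma}|f|^2\bigr)^{1/2}\le\sup_{I_\gamma}|f|\le64^p\avg_{I_\gamma}|f| .
\]
By \cref{lem:setup} for $|f|^2$ and \cref{thm:algebra} for $|f|$, the matrices $P$ and $A_M$ are spectrally equivalent, with constants that depend only on $p$. The iteration bound follows from \cref{thm:main,lem:minres}. The coefficients of $|f|^2$ are obtained by one fast convolution.

In case (b), $P$ is spectrally equivalent to $A_R=(A_n+A_n^T)/2$ by \cref{thm:algebra,lem:setup}. Moreover $A_R\le A_M\le KA_R$ and $\|\At^{-1}\|\le K$, so \cref{lem:minres} applies again. The costs follow from \cref{lem:unitary,lem:setup}.
\end{proof}

The preconditioner in (a) also serves the problems of \cref{cor:time} when $g$ is a polynomial in $\ee^{\ii\theta_0}$ of fixed degree, as for the second-order backward differentiation formula. There, $|f|$ satisfies \cref{eqn:RH} with $r=\infty$ in $\theta_0$ by Nazarov's inequality, and in the other variables by \cref{lem:ddRH}. In \cref{cor:perturb} the functions $|f|$ and $|f_0|$ agree to within a factor $1+K$, so the preconditioner for $f_0$ can be used.

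\section{Examples}\label{sec:examples}
The first two examples show that neither the conclusion nor the hypothesis of \cref{thm:main} can be substantially improved.

\begin{example}\label{ex:log}
Let $p=1$ and $f=1-\ee^{\ii\theta}$. Then $|f|=\sum_{k\ge1}b_k(1-\cos k\theta)$ with $b_k=8/(\pi(4k^2-1))$. Keeping only the terms with $1\le x\le k$, we obtain
\begin{equation}\label{eqn:hardy}
\|v\|_{A_M}^2=\sum_{k\ge1}\frac{b_k}2\sum_{x\in\mathbb Z}|v(x)-v(x-k)|^2\ge\frac1\pi\sum_{x=1}^n\frac{|v(x)|^2}{x}.
\end{equation}
Take $u(x)=H_x=1+\frac12+\dots+\frac1x$, so that $(A_nu)(x)=1/x$. By \cref{eqn:hardy},
\[
\|A_nu\|_{A_M^{-1}}^2\le\pi H_n,\qquad\|u\|_{A_M}^2\ge\frac1\pi\sum_{x=1}^n\frac{H_x^2}{x}\ge\frac{H_n^3}{3\pi},
\]
where we used $H_x^3-H_{x-1}^3\le3H_x^2/x$. Thus $A_M^{-1}Y_nA_n$ has an eigenvalue of modulus at most $\sqrt3\,\pi/H_n$, and the logarithm in \cref{thm:main} is necessary.
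\end{example}

\begin{example}\label{ex:dd}
Let $\delta>0$ and $f=1-\cos\theta_1+\ii\delta\sin\theta_2$. The Fourier coefficients are real, $\re f>0$ almost everywhere, and $\sum_{k\ne0}|a_k|=(1+\delta)a_0$. Let $n_1=n_2=\nu$ be odd. Put $u(x)=\sin(\pi x_1/(\nu+1))$ for odd $x_2$, and $u(x)=0$ for even $x_2$. Then $A_nu=(1-\cos(\pi/(\nu+1)))u$.

On the other hand, $|f|\ge\frac\delta2|1-\ee^{2\ii\theta_2}|$. Applying \cref{eqn:hardy} to the odd and even values of $x_2$ separately gives $A_M\ge\delta/(\pi(\nu+1))\,I$. Hence $A_M^{-1}Y_nA_n$ has an eigenvalue of modulus at most $\pi^3/(2\delta(\nu+1))$. An arbitrarily small violation of \cref{eqn:dd} can therefore turn the logarithm into a power of $\nu$.
\end{example}

\begin{example}
The fractional diffusion problems in~\cite{Pest19} have generating functions that are nonnegative combinations of $1$ and the shifted Gr\"unwald symbols
\[
f_\alpha(\pm\theta_i)=-\ee^{\mp\ii\theta_i}(1-\ee^{\pm\ii\theta_i})^\alpha,\qquad1<\alpha<2 .
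\]
The constant coefficient of $f_\alpha$ is $\alpha$, and the others are nonpositive with sum $-\alpha$, so all these functions are diagonally dominant. For $f_\alpha$ itself the constant in \cref{eqn:sector} is at least $|\tan(\alpha\pi/2)|$, which is unbounded as $\alpha\to1$. In contrast, \cref{thm:solver}(a) is uniform in the orders, the diffusion coefficients and the step sizes. It remains valid if we add upwind convection of any strength or jumps in arbitrary lattice directions, or if we couple all backward Euler steps in one system.
\end{example}

\section{Conclusions}\label{sec:conc}
We have shown that the ideal preconditioner $A_M$ keeps the eigenvalues of the symmetrized matrix at a distance of order $1/\log(\nu+1)$ from the origin for every diagonally dominant generating function, and that this order is sharp. We have also constructed a fast matrix algebra in which $A_M$, and more generally every $A_n(w)$ with $w\in\RH(r,K)$, has a spectrally equivalent approximation. The resulting MINRES method costs $O(N\log N)$ operations for a fixed residual reduction under the sector condition, and $O(N\log^2N)$ operations for diagonally dominant problems without it.

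The constants in \cref{thm:algebra} are not explicit, and their practical size remains to be tested numerically. We also leave open whether some other fast preconditioner gives a bounded number of iterations for all diagonally dominant problems. By \cref{ex:log}, a bounded condition number cannot be achieved by one that is spectrally equivalent to $A_M$.

\end{document}
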